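\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\title{Moving between order types one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
  Bukh and Jeffs proved that $\frac{d}{2}\binom{n}{d+1}$ changes of the order type suffice to move between
  any two $n$-tuples in general position in~$\R^d$, for $d\geq 2$. We give a short proof that treats all
  dimensions alike and involves solving only a linear equation. We also shorten their proof that planar tuples
  of the same order type may need cubically many changes.
\end{abstract}

\paragraph{Order types.}
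For points $p_0,\dotsc,p_d\in\R^d$ write
\[
  [p_0,\dotsc,p_d]\eqdef\det\begin{bmatrix}1&\cdots&1\\p_0&\cdots&p_d\end{bmatrix}.
\]
The sign of this determinant is the \emph{orientation} of the points. The \emph{order type} of a tuple
$P=(p_1,\dotsc,p_n)$ records the orientation of every $d+1$ of its points. A set of $d+1$ points is
\emph{degenerate} if its determinant is zero, and $P$ is in \emph{general position} if it has no degenerate sets.

Ringel~\cite{ringel} asked whether the tuples of a given order type always form a connected space. They do not,
by the work of White~\cite{white} and Mn\"ev~\cite{mnev}. Suvorov~\cite{suvorov} found a planar counterexample in
general position with only $14$ points. One may therefore ask how many degeneracies stand between two tuples.

\paragraph{Distance.}
Bukh and Jeffs~\cite{bukh_jeffs} made this question precise as follows. Let $P,P'\in(\R^d)^n$ be in general
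position. A \emph{motion} from $P$ to $P'$ is a continuous path between them that leaves general position only
at finitely many times, and has exactly one degenerate set at each such time. Its \emph{cost} is the number of
these times, and $\dist(P,P')$ is the minimum cost. Tuples at distance zero are \emph{isotopic}. (For the analogous
distance between abstract oriented matroids, see the recent work of Marc~\cite{marc}.)

Motions can be concatenated, so replacing a tuple by an isotopic one does not affect distances. Since general
position is an open condition, this applies to all sufficiently small perturbations.

\paragraph{Our results.}
The purpose of this note is to give a simpler proof of the main theorem of~\cite{bukh_jeffs}.

\begin{theorem}[{\cite[Theorem 1]{bukh_jeffs}}]\label{thm:upper}
  If $d\geq 2$ and $P,P'\in(\R^d)^n$ are in general position, then
  \[
    \dist(P,P')\leq\frac{d}{2}\binom{n}{d+1}.
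  \]
\end{theorem}

The original proof, which is the only one we know of, moves all the coordinates simultaneously. Each determinant is
then a polynomial of degree $d$ in time. For even $d$, a short symmetry argument counts its roots. For odd $d$, the
coordinates are rescaled by rapidly decaying factors with random signs, the coefficients of the polynomial are
estimated, and its roots are located in $d$ disjoint intervals.

We move one coordinate at a time instead. Each determinant is then piecewise linear in time, and its zeros can be
written down. This removes the decaying factors, the estimates, the location of roots, and the distinction between
even and odd~$d$. It also makes it easy to check that degeneracies occur one at a time, a point left implicit
in~\cite{bukh_jeffs}. The random signs and the mixed determinants $r_j$ below are taken from the odd-dimensional
case of~\cite{bukh_jeffs}, and our motion may be viewed as a limiting form of the one used there. No result
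of that paper is assumed.\smallskip

We also reprove the accompanying lower bound in the plane.

\begin{theorem}[{\cite[Theorem 4]{bukh_jeffs}}]\label{thm:lower}
  For infinitely many $n$, some two tuples $P,P'\in(\R^2)^n$ in general position have the same order type and satisfy
  \[
    \dist(P,P')\geq 10^{-4}\binom{n}{3}.
  \]
\end{theorem}

Like Bukh and Jeffs, we start from a known counterexample to Ringel's question, replace its points by clouds, and count.
They build the clouds on parabolic arcs, whose directions have to be matched between the two tuples. We add
the points one by one using the lexicographic extensions of Las Vergnas (see \cite[Section~7.2]{om_book}), for which no
matching is needed. These extensions are an established tool in the study of realization spaces, see for
example~\cite{adiprasito_padrol}.

The two proofs below are independent. We do not revisit the refinements of Theorem~\ref{thm:upper} for special pairs
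of tuples in \cite[Theorems 2 and 3]{bukh_jeffs}.

\section*{Proof of Theorem~\ref{thm:lower}}
The only outside input is Suvorov's theorem~\cite{suvorov}, in the form in which it is used in~\cite{bukh_jeffs}:
\emph{there are $14$-tuples $Q,Q'$ in general position in $\R^2$ that have the same order type but are not
isotopic.}\footnote{Suvorov works with projective lines, no three concurrent. In terms of their coefficient vectors, he gives two
$14$-tuples in $\R^3$ whose $3$-by-$3$ determinants have the same nonzero signs, and which are not joined by any path
preserving these signs. Negate the same vectors in both tuples so that the first lies in an open halfspace. Then so does
the second, as this property depends only on the signs. Rotations and positive rescalings of the vectors now move both
tuples into the plane $\{1\}\times\R^2$.}
We enlarge these tuples by the following standard construction.

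\begin{lemma}\label{lem:lex}
  Let $A=(a_1,\dotsc,a_\ell)$ and $A'=(a_1',\dotsc,a_\ell')$, where $\ell\geq 3$, be planar tuples in general position
  with the same order type. For every $i$, we can append points $a$ to $A$ and $a'$ to $A'$, arbitrarily close to $a_i$ and $a_i'$
  respectively, so that the new tuples are again in general position with the same order type.
\end{lemma}
\begin{proof}
  Choose $j,k$ so that $i,j,k$ are distinct. Put $a\eqdef(a_i+\veps a_j+\veps^2a_k)/(1+\veps+\veps^2)$, and define $a'$
  from $A'$ by the same formula. For $u\neq v$ we have
  \[
    (1+\veps+\veps^2)[a_u,a_v,a]=[a_u,a_v,a_i]+\veps[a_u,a_v,a_j]+\veps^2[a_u,a_v,a_k].
  \]
  One of $i,j,k$ lies outside $\{u,v\}$, so some term on the right is nonzero. For small $\veps>0$, the sum has the
  sign of its first nonzero term, and this sign is the same for $A$ and~$A'$.
\end{proof}

\paragraph{Main proof.}
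Surround the points of $Q$ by open discs $U_1,\dotsc,U_{14}$ so small that all tuples in $U_1\times\dotsb\times U_{14}$
are in general position. This product is convex, so all of them are isotopic to~$Q$. Choose discs $U_i'$ for $Q'$ likewise.
Given $m\geq 1$, apply Lemma~\ref{lem:lex} repeatedly, $m-1$ times for each $i\leq 14$. We obtain tuples $P,P'$ of
$n=14m$ points in general position with the same order type. Their indices are split into $14$ \emph{clouds} of size $m$, with
the $i$th cloud placed inside $U_i$ in $P$ and inside $U_i'$ in~$P'$.

Consider any motion from $P$ to $P'$, and any \emph{transversal}, that is, a choice of one index from each cloud.
The transversal starts isotopic to $Q$ and ends isotopic to $Q'$, so at some time it contains a degenerate triple.
There are $m^{14}$ transversals, and a triple lies in at most $m^{11}$ of them. Hence the cost is at least
\[
  m^3\geq\frac{6}{14^3}\binom{n}{3}\geq 10^{-4}\binom{n}{3}.
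\]

\section*{Proof of Theorem~\ref{thm:upper}}
Write $p_{i,j}$ and $p_{i,j}'$ for the $j$th coordinates of the $i$th points of $P$ and~$P'$. For a set $I$ of $d+1$
indices and $0\leq j\leq d$, let $r_j(I)$ be the determinant $[\,\cdots]$ of the points
\[
  (p_{i,1}',\dotsc,p_{i,j}',\,p_{i,j+1},\dotsc,p_{i,d}),\qquad i\in I,
\]
listed in increasing order of~$i$.

\paragraph{Perturbation.}
We may assume that all $r_j(I)$ are nonzero and that, for each $j\geq 1$, the ratios $r_{j-1}(I)/r_j(I)$ are distinct
for distinct~$I$. Indeed, each $r_j(I)$ is a nonzero polynomial in the coordinates of $P$ and~$P'$. So is
$r_j(I)r_{j-1}(J)-r_{j-1}(I)r_j(J)$ for $I\neq J$, because for $i\in I\setminus J$ the variable $p_{i,j}'$ occurs in
$r_j(I)$ and in none of the other three determinants. An arbitrarily small perturbation of $P$ and $P'$ avoids the zeros of
these finitely many polynomials.

\paragraph{The motion.}
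Choose signs $s_1,\dotsc,s_d\in\{-1,+1\}$ uniformly at random subject to $s_1\dotsb s_d=1$. As $d\geq 2$, each $s_j$ takes
either value with probability~$\frac12$.

Starting from $P$, perform stages $j=1,\dotsc,d$. In stage $j$, the $j$th coordinate of the $i$th point moves, for all $i$ at once, as
\[
  (1-t)p_{i,j}+ts_jp_{i,j}',\qquad 0\leq t\leq 1,
\]
while the other coordinates stay fixed. After the last stage we have $P'$ with an even number of coordinates negated. Pair up these
coordinates, and rotate by $\pi$ in the plane of each pair. Rotations preserve all determinants, so this brings us to $P'$ at no further cost.

\paragraph{The cost.}
A determinant is linear in each row. So, at time $t$ of stage $j$, the determinant of the points indexed by $I$ equals
\[
  s_1\dotsb s_{j-1}\bigl((1-t)\,r_{j-1}(I)+t\,s_j\,r_j(I)\bigr).
\]
This is nonzero at $t=0$ and $t=1$, and it vanishes at $t\in(0,1)$ exactly when
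\[
  \frac{t}{1-t}=-s_j\,\frac{r_{j-1}(I)}{r_j(I)}.
\]
The equation has one solution if its right side is positive, and none otherwise. Different sets $I$ have different right
sides, so no two are degenerate at the same time, and our path is a motion.

For each of the $d\binom{n}{d+1}$ pairs $(j,I)$, the right side is positive with probability~$\frac12$. The expected cost
is therefore exactly $\frac{d}{2}\binom{n}{d+1}$, and some choice of signs costs no more than that.\qed

\end{document}
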